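\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Arrest Statistics and Logarithmic Creep of Cracks among Frozen Dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A straight opening crack in a plate containing {\em frozen random dislocations} is studied with the full elastic energy, two independently moving tips, and contact between the crack faces. At zero temperature the arrest length is exactly the first-passage time of a Brownian bridge in the logarithm of the crack length, whatever the kinetics of the tips. The propagation probability vanishes logarithmically with the sample size $L$ at every load. At finite temperature we prove that the logarithm of the fracture time grows as $L^{2/3+o(1)}$. The complete arrest predicted by the linearized theory is replaced by creep with $x_t\sim(\ln t)^{3/2}$, interrupted by fast advances that obey an arcsine law.
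\end{abstract}

\maketitle

The stress of a dislocation decays only as the inverse distance. A crack in a cold-worked material therefore feels the stored dislocations on all scales, up to the size of the sample. Regions of internal tension drive the crack, while regions of internal compression stop it and press its faces together. This raises two questions: how far does a crack run before it stops, and how long does it stay trapped when thermal activation is allowed?

Arndt and Nattermann \cite{AN01} computed the interaction of a crack with frozen defects to first order in the defect stress, and left the propagation probability for dislocations open. Kierfeld and Vinokur \cite{KV06,KV08} developed a dynamical theory for a single tip coordinate, the crack length $x$, subject to a Gaussian random force. For dislocations, Ref.~\cite{KV06} uses the correlator $\overline{f_d(x)f_d(x')}=\Delta_3xx'$. It finds a propagation probability independent of $L$ at $T=0$ and complete arrest, $x_t\approx0$, at $T>0$. Crack arrest has also been studied for uncorrelated toughness \cite{Ch04} and for earthquake ruptures in a random stress \cite{Am06}.

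In this Letter we treat the dislocation problem without the first-order approximation. The approximation fails where it matters, because a long crack stops only where the internal stress cancels the load. We also keep the logarithmic correlations of the stress, which the above correlator omits. We find the exact distribution (\ref{arrest}) of arrest lengths at $T=0$. For $T>0$ we obtain the fracture time (\ref{tau}) and the creep law (\ref{creep}) by proving matching upper and lower bounds on the energy barriers.

\paragraph{Crack energy in the dislocation stress field.}

As in Refs.~\cite{AN01,KV06}, the crack is straight and its faces open but do not slide. It occupies an interval $I=[l,r]$ of length $x=r-l$, and $z$ denotes the position along its line. The normal stress on this line in the uncracked plate is $p(z)=\sigma+s(z)$, where $\sigma>0$ is the load and $s$ is due to the dislocations.

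We take the Burgers vector density to be Gaussian, with $\overline{b_i({\bf r})b_j({\bf r}')}=b_d^2c_d\,\delta_{ij}\delta({\bf r}-{\bf r}')$ \cite{AN01}. The Airy function obeys $\nabla^4\chi=Y\epsilon_{ij}\partial_ib_j$, where $Y$ is the 2D Young's modulus. The spectrum of the normal stress is therefore $Y^2b_d^2c_d\,q_z^4/q^6$. Integrating over the transverse wave number gives $3Y^2b_d^2c_d/16|q_z|$, i.e.,
\begin{equation}
\overline{s(z)s(z')}=\kappa^2\ln\frac{R}{|z-z'|},\qquad
\kappa^2=\frac{3Y^2b_d^2c_d}{16\pi}.
\label{cov}
\end{equation}
Such logarithmic correlations are well known \cite{ZS02}. We use the elasticity of an infinite plate and let the sample size enter through the cutoff $R=\rho L$, with $\rho>2$ fixed.

Let $4u(z)/Y$ be the crack opening and $\langle f,g\rangle=\int fg\,dz$. The crack energy is $E(l,r)=\gamma x-W(I)$, where $\gamma$ is the specific fracture energy and
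\begin{align}
W(I)&=\frac4Y\max_{u\ge0}\Big[\langle p,u\rangle-\tfrac12\|u\|^2\Big],\label{W}\\
\|u\|^2&=\langle u,\Lambda u\rangle=\iint\frac{[u(z)-u(z')]^2}{2\pi(z-z')^2}\,dz\,dz'.\label{norm}
\end{align}
Here $\Lambda=|\partial_z|$, and $u$ vanishes outside $I$. The constraint $u\ge0$ forbids interpenetration. The maximum is finite because $s$ is locally in $H^{-1/2}$. For $s=0$ one recovers Griffith's $W=\pi\sigma^2x^2/4Y$ and the critical length $x_c=2\gamma Y/\pi\sigma^2$.

Without the constraint, the stress intensity factors at the right and left tips are \cite{R72}
\begin{equation}
K_\pm=\sqrt{\frac{2}{\pi x}}\int_l^r p(z)\Big(\frac{z-l}{r-z}\Big)^{\pm1/2}dz .
\label{K}
\end{equation}
They are almost surely continuous in $l$ and $r$. The energy release rates are $K_\pm^2/Y$, so that Griffith's threshold is $K_c=\sqrt{\gamma Y}$. Rice's weight function relation \cite{R72} and differentiation of (\ref{K}) give
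\begin{subequations}
\begin{align}
\partial_ru(z)&=K_+\sqrt{(z-l)/[2\pi x(r-z)]},\label{du}\\
\partial_rK_-&=K_+/2x,\qquad -\partial_lK_+=K_-/2x.\label{dK}
\end{align}
\end{subequations}
Adding the two factors (\ref{K}), we obtain
\begin{align}
\tfrac12(K_++K_-)&=\sqrt{\pi x/2}\;(\sigma+m_I),\label{mean}\\
m_I&=\frac1\pi\int_l^r\frac{s(z)\,dz}{\sqrt{(z-l)(r-z)}}.\nonumber
\end{align}
The weight in $m_I$ is the equilibrium charge distribution of $I$, whose logarithmic potential is constant on $I$. Hence
\begin{equation}
\overline{m_I\,s(z)}=V(x)\equiv\kappa^2\ln(4R/x)\quad\text{for all }z\in I.
\label{const}
\end{equation}
In particular, the first-order random force $f_d=\pi\sigma xm_I/Y$ has a correlator proportional to $xx'V(\max\{x,x'\})$ rather than to $xx'$.

\paragraph{Crack propagation and arrest at $T=0$.}

We start from an open seed crack of length $x_0$ around the origin with $K_\pm\ge K_c$, and we condition on the stress along the seed. We assume only the following about the kinetics. The tips advance continuously. A tip is at rest while its $K$ is below $K_c$, and the crack stops for good only if both $K_\pm\le K_c$. The motion is causal, i.e., it depends on $s$ only through the part already cut. This covers any Griffith-type velocity law, such as that of Ref.~\cite{KV06} applied to each tip. By (\ref{du}) the opening only grows, so the faces never touch and (\ref{K}) applies throughout.

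Neither $K$ ever falls below $K_c$. Indeed, while $K_+<K_c$ the right tip is at rest. Any motion of the left tip requires $K_-\ge K_c$ and then raises $K_+$ by (\ref{dK}). Thus $K_+$ cannot decrease from $K_c$ to a lower value, and the same holds for $K_-$. It follows that $K_+=K_-=K_c$ at arrest. By (\ref{mean}),
\begin{equation}
\sigma+m_I\ge\sigma\sqrt{x_c/x}
\label{crit}
\end{equation}
during growth, with equality at arrest.

The growing interval is itself correlated with the disorder, but this does not affect the law of $m_I$. To see this, put $Z_I=m_I/V(|I|)$. For fixed intervals $I\subset J$, Eq.~(\ref{const}) shows that $Z_J-Z_I$ is uncorrelated with $s$ on $I$, and hence independent of it. Its variance is $1/V(|J|)-1/V(|I|)$. For real $q$, the variable
\[
N_I=\exp\big[iqZ_I+q^2/2V(|I|)\big]
\]
is therefore the conditional average of $N_J$ given $s$ on $I$.

Now let $I(x)$ be the crack when its length is $x\le L$. After arrest we continue this family by moving the right end. Let $J_*$ be a fixed interval slightly larger than $[-L,L]$. Let $\hat I$ be the smallest interval with endpoints on a fine grid that contains $I(x)$ in its interior. For any event $A$ in the history up to length $x$, causality implies that $A\cap\{\hat I=J\}$ is decided by $s$ on $J$. Summing over $J$ gives $\overline{N_{J_*}1_A}=\overline{N_{\hat I}1_A}$. As the grid is refined, $N_{\hat I}\to N_{I(x)}$ boundedly. Hence $N_{I(x)}$ is a martingale in $x$ for every $q$.

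Consequently $Z_{I(x)}$ is a Brownian motion in the time $1/V(x)$. By time inversion, $m_{I(x)}$ has the law of ${\cal B}(V(x))$, where ${\cal B}$ is a standard Brownian motion pinned to the seed value $m_0$ at $V_0=V(x_0)$. This step is an instance of optional sampling for set-indexed martingales \cite{K80}, and it parallels the theory of local sets of the Gaussian free field \cite{SS13}.

A Brownian path crosses a smooth curve as soon as it touches it. The arrest length $x_{\rm arr}$ is thus the first $x$ with equality in (\ref{crit}), and
\begin{multline}
{\rm prob}[x_{\rm arr}>x]={\rm prob}\big[\sigma+{\cal B}(V(x'))>\sigma\sqrt{x_c/x'}\\
\text{for all }x_0<x'\le x\;\big|\;{\cal B}(V_0)=m_0\big].
\label{arrest}
\end{multline}
This distribution is exact and {\em independent of the tip kinetics}.

The boundary in (\ref{arrest}) lies between $0$ and $\sigma_*=\sigma\sqrt{x_c/x_0}$. With $p_0=\sigma+m_0$, the probability therefore lies between $\Pi(p_0-\sigma_*,\sigma-\sigma_*)$ and $\Pi(p_0,\sigma)$, where the method of images gives
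\begin{equation}
\Pi(p_0,\sigma)=\Phi(\mu_+/\Sigma)-e^{-2p_0\sigma/V_0}\,\Phi(\mu_-/\Sigma).
\label{Pi}
\end{equation}
Here $\Phi$ is the normal distribution function, $V=V(x)$, $\mu_\pm=\sigma(1-V/V_0)\pm p_0V/V_0$, and $\Sigma^2=V(1-V/V_0)$. The two bounds merge for supercritical seeds, $x_0\gg x_c$.

For $L\to\infty$ at fixed $x$ and $p_0$, Eq.~(\ref{Pi}) tends to ${\rm erf}\,[p_0/\kappa\sqrt{2\ln(x/x_0)}]$. Arrest lengths thus have the extremely broad density $\sim1/(x\ln^{3/2}x)$. For $x=L\to\infty$, expanding (\ref{Pi}) in $1/V_0$ gives the propagation probability of a supercritical seed,
\begin{equation}
p_{\rm prop}\simeq\frac{2p_0}{\kappa^2\ln(L/x_0)}\;
\overline{\big(\sigma+\sqrt{V(L)}\,{\cal N}\big)_+}\,,
\label{pprop}
\end{equation}
where ${\cal N}$ is a standard normal variable. Since $V(L)=\kappa^2\ln4\rho$ is constant, $p_{\rm prop}$ vanishes at {\em every} load. It decays as $1/\ln L$ at fixed $p_0$, and as $1/\sqrt{\ln L}$ for typical seeds with $p_0\sim\kappa\sqrt{\ln L}$.

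\paragraph{Thermally activated crack propagation.}

At $T>0$ the tips can enter compressed regions, and the constraint in (\ref{W}) becomes essential. From now on we measure stresses in units of $\kappa$, lengths in units of
\[
\xi=\gamma Y/4\kappa^2=4\pi\gamma/(3Yb_d^2c_d),
\]
and energies in units of $\gamma\xi$. This sets $\gamma$ and the prefactor $4/Y$ in (\ref{W}) equal to one.

We use a lattice form of overdamped thermal dynamics, which allows both extension and healing. Starting from $l=r=0$, each tip hops by $\pm a$ at the rate $\omega\min(1,e^{-\Delta E/T})$, subject to $l\le0\le r$. A tip that reaches the edge $\pm L/2$ stays there, and $\tau_{\rm frac}$ is the time at which both have arrived. We denote by $x_t$ twice the largest distance from the origin reached by a tip up to time $t$. Probabilities refer to both disorder and thermal noise, and ``with high probability'' refers to $L\to\infty$ with all other parameters fixed.

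We will prove that, for every load and every $T>0$,
\begin{equation}
\frac{\ln\ln(\omega\tau_{\rm frac})}{\ln L}\to\frac23\quad\text{in probability.}
\label{tau}
\end{equation}
At earlier times, given by $(\ln\omega t)^{3/2}=L^{\theta_0}$ with $0<\theta_0<1$, we will show that
\begin{equation}
{\rm prob}[x_t>L^\theta]\to
\begin{cases}
1,&\theta<\theta_0,\\[2pt]
\dfrac1\pi\arcsin\sqrt{\dfrac{1-\theta}{1-\theta_0}},&\theta_0<\theta<1.
\end{cases}
\label{creep}
\end{equation}
Thus $x_t=(\ln t)^{3/2+o(1)}$ with probability $1/2$. Otherwise the crack has run ahead through a range of scales on which the mean stress is tensile.

The exponent can be anticipated as follows. The most compressed stretch of length $d$ has mean stress $-M$ with $M\approx\sqrt2\ln(L/d)$. Its largest tensile patch has length $\lambda\approx de^{-M/\sqrt2}=d^2/L$, and opening this patch releases an energy $\sim\lambda^2$. Cutting the stretch costs $d$, so a barrier survives if $\lambda^2<d$, i.e., up to $d\sim L^{2/3}$. The proof must show in addition that the long crack behind the tip does not force the stretch open.

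We first reduce the dynamics to one tip. By (\ref{norm}), $\|\max(u,v)\|^2+\|\min(u,v)\|^2\le\|u\|^2+\|v\|^2$. Applying this to the optimal openings of two intervals yields
\begin{equation}
W(I\cup J)+W(I\cap J)\ge W(I)+W(J).
\label{super}
\end{equation}
Hence moving the left tip outward raises the forward rate of the right tip and lowers its backward rate. Nearest-neighbor chains with ordered rates can be coupled so that they never pass each other. The right tip is therefore at least as fast as a single tip in the potential $E(0,r)$. As long as $l\ge l_0$, it is at most as fast as a single tip in $E(l_0,r)$. The mirror statements hold for the left tip.

Consider a single tip crossing $N$ sites with energies $E_j$ and largest barrier $U=\max_{i\le j}(E_j-E_i)$. Its passage time $\tau$ obeys
\begin{equation}
\langle\tau\rangle\le\frac{N^2}{\omega}e^{U/T},\qquad
{\rm prob}[\tau\le t]\le\omega t\,e^{-U/T}.
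\label{arrh}
\end{equation}
The first bound follows from the standard formula $\omega\langle\tau\rangle=\sum_{i\le j}e^{[\max(E_j,E_{j+1})-E_i]/T}$. For the second, start the tip at the foot $i$ of the barrier. By detailed balance, the occupation probability of any site $k$ never exceeds $e^{(E_i-E_k)/T}$. The mean flux into the top of the barrier is then at most $\omega e^{-U/T}$. It remains to estimate $U$.

\paragraph{Extremes of the internal stress.}

For $|z|\le R$ one has
\[
\ln\frac R{|z|}=1-\frac{|z|}R+\int_0^R\Big(1-\frac{|z|}y\Big)_+\frac{dy}y .
\]
Splitting the integral decomposes $s$ into independent stationary Gaussian fields \cite{BM03}. We write $s_{<d}$ for the part with $y<d$, $s_{>d}=s-s_{<d}$ for the rest, and $s_{d',d}$ for the part with $d'<y<d$. The field $s_{<d}$ is independent at distances beyond $d$, and the law of $s_{<d}(zd)$ does not depend on $d$. The coarse stress at the origin, $\phi(d)=s_{>d}(0)$, is a Brownian motion in the time $\ln(R/d)$.

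The increments of $s_{>d}$ and of $s_{d,d''}$ over a distance $z$ have variance at most $2|z|/d$. By the Dudley and Borell inequalities \cite{AT07}, their oscillation on an interval of length $O(d)$ has a Gaussian tail, uniformly in $d$. In particular, with high probability,
\begin{equation}
\max_{|z|\le d}|s_{>d}(z)-\phi(d)|=O(\sqrt{\ln\ln L})
\label{osc}
\end{equation}
simultaneously on all scales $d=Le^{-j}\ge1$, $j=0,1,\dots$

Fix $1<\beta<\sqrt2<\beta'$. Positive constants $c,C$ may depend on these choices. We need two estimates.

(A) {\em Let $d'=de^{-n}$ with $n$ large. With probability at least $1-Ce^{-cn}$, we have $|s_{d',d}|\le\beta'n$ on a given interval of length $d$, and a given interval of length $d/4$ contains an interval of length $d'$ on which $s_{d',d}\ge\beta n$. The same holds for $-s_{d',d}$.}

This follows from Theorem 1.1 of Ref.~\cite{A14}. That theorem concerns centered Gaussian fields on $[0,1]$ with covariance $-\ln\max(e^{-n},|z-z'|)+O(1)$ and increment variance at most $Ce^n|z-z'|$. It states that the maximum deviates from $\sqrt2n-(3/2\sqrt2)\ln n$ by more than $h$ with probability at most $Ce^{-ch}$. After rescaling, $s_{d',d}$ satisfies these hypotheses on either interval. To pass from a point to an interval of length $d'$, note that the oscillation on some such interval exceeds $\epsilon n$ with probability at most $Ce^{n-c\epsilon^2n^2}$.

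(B) {\em Let $J$ be a given interval of length $d$ and $M\ge1$. With probability at least $1-Ce^{-cM}$, there is a function $g$ on the line with}
\begin{equation}
s_{<d}\le M+\Lambda g\ \text{ on }J,\qquad
\|g\|_\infty+\|g\|\le d\,e^{-\beta M/2}.
\label{B}
\end{equation}
Inequalities for the stress are understood after integration against nonnegative openings.

To prove (B) we may take $J=[0,1]$ by scaling. Expand $s_{<1}$ as its mean over $J$ plus $\sum_Q\Delta_Q\psi_Q$. Here $Q$ runs over the dyadic intervals, and the Haar function $\psi_Q$ equals $\pm1$ on the two halves of $Q$. The variances are bounded by those computed from (\ref{cov}). This gives $\overline{\Delta_Q^2}\le\ln2$, and for $|Q|=2^{-j}$ the mean stress on either half of $Q$ has variance at most $t_j=(j+1)\ln2+3/2$.

Call $Q$ {\em marked} if the mean stress exceeds $M$ on a half of $Q$ or on a half of one of its dyadic ancestors. This has probability at most $\pi_j=2(j+1)e^{-M^2/2t_j}$. Except with probability $e^{-M^2/3}$, the mean over $J$ is at most $M$. The expansion with all marked terms deleted is then at most $M$ as well. Indeed, at any point each of its partial sums is the mean over $J$ or over a half of an unmarked interval.

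Let $f_j$ be the sum of the marked terms with $|Q|=2^{-j}$. Put $g_j=\Lambda^{-1}f_j$ and $g=\sum_jg_j$, so that the first part of (\ref{B}) holds. The primitive of $f_j$ has $L^2$ norm at most $2^{-j}\|f_j\|_2$. By Plancherel's theorem, $\|g_j\|_2\le2^{-j}\|f_j\|_2$ and $\|g_j'\|_2=\|f_j\|_2$. Both $\|g_j\|_\infty^2$ and $\|g_j\|^2$ are at most $\|g_j\|_2\|g_j'\|_2\le2^{-j}\|f_j\|_2^2$. H\"older's inequality gives $\overline{\|f_j\|_2^2}\le C_\epsilon\pi_j^{1-\epsilon}$ for any small $\epsilon>0$. Therefore
\begin{align*}
\overline{\|g\|_\infty+\|g\|}
&\le C_\epsilon\sum_j\sqrt{j+1}\;e^{-t_j/2-(1-\epsilon)M^2/4t_j}\\
&\le C'_\epsilon\,e^{-(1-\epsilon)M/\sqrt2},
\end{align*}
where we used $t_j/2+M^2/4t_j\ge M/\sqrt2$. For $(1-\epsilon)\sqrt2>\beta$, Markov's inequality completes the proof.

\paragraph{Upper bound on the barriers.}

Let $x=L^\theta$ with $0<\theta\le1$. For small $\epsilon>0$ put $d=x^{2/3+\epsilon}$ and $\lambda=x^{1/3+\epsilon}$. Tile $[0,x/2]$ with blocks of length $D=2d\lceil\ln^2x\rceil$. Each block contains $\lceil\ln^2x\rceil$ intervals of length $d$, separated by gaps $d$, on which the fields $s_{<d}$ are independent.

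By (A), such an interval contains with high probability an interval $Q=[z_1,z_2]$ of length $\lambda$ on which $s_{\lambda,d}\ge(\beta/3)\ln x$. Let $u_Q=\sqrt{(z-z_1)(z_2-z)}$, for which $\|u_Q\|^2=\int u_Q=\pi\lambda^2/8$. Independently, $\langle s_{<\lambda},u_Q\rangle\ge0$ with probability $1/2$. A block therefore lacks a $Q$ with both properties with probability at most $(2/3)^{\ln^2x}$, and with high probability every block has one.

On all of $[0,x/2]$, estimate (A) gives $s_{d,x}\ge-\beta'(1/3-\epsilon)\ln x$, while $s_{>x}=O(\sqrt{\ln L})$ in probability. For $\beta$ and $\beta'$ close enough to $\sqrt2$, it follows that $\sigma+s_{>\lambda}\ge1$ on each selected $Q$. Using $u_Q$ as a trial opening, we find that every block has $W\ge\pi\lambda^2/16\ge D$.

By (\ref{super}), extending the cut across a complete block releases at least this energy, which pays for the block. Only the two incomplete blocks at the ends of an interval $[r,r']$ can raise the energy. The largest barrier of $E(0,r)$ on $[0,x/2]$ is thus at most $2D$. Since $\epsilon$ is arbitrary, with high probability
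\begin{equation}
U\le x^{2/3+o(1)}.
\label{upper}
\end{equation}

\paragraph{Lower bound on the barriers.}

We begin with a deterministic comparison. Let $u$ be the optimal opening of some cut. Both $u+\epsilon v$ and $u-\epsilon v$ are admissible if $0\le v\le u$, so that
\begin{equation}
\langle p-\Lambda u,v\rangle=0.
\label{EL}
\end{equation}
Take $v=(u-H)_+$ with $H\ge0$. From (\ref{norm}), $\langle\Lambda(u-H),v\rangle\ge\|v\|^2$, and hence $\|v\|^2\le\langle p-\Lambda H,v\rangle$.

Suppose now that, for an interval $J$ and a function $h\ge0$,
\begin{equation}
p\le-1+\Lambda g,\ \ \Lambda h\ge-1\ \text{ on }J,\qquad u\le h\ \text{ off }J.
\label{hyp}
\end{equation}
For $H\ge h$ the function $v$ is supported in $J$, so $\|v\|^2\le\langle\Lambda(g+h-H),v\rangle$. The choices $H=h+g+\|g\|_\infty$ and $H=h$ give, respectively,
\begin{equation}
u\le h+2\|g\|_\infty,\qquad\|(u-h)_+\|\le\|g\|.
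\label{screen}
\end{equation}
We iterate the first inequality to close the crack scale by scale. The second then bounds the energy release.

Put $n=(\ln L)^{1/4}$. Going down from $L^\theta$, let $d_0$ be the first scale $Le^{-j}$ for which
\begin{equation}
\sigma+s_{>d_0}\le-1-2n\quad\text{on }J_0=[-d_0/2,d_0/2].
\label{start}
\end{equation}
Assume that $d_0$ exceeds a fixed power of $L$. Given $d_0$, the field $s_{<d_0}$ is independent of the coarser fields.

Let $d_k=d_0e^{-kn}$ and $M_k=(2+\beta k)n$. Given $J_k$, we use (A) to pick an interval $J_{k+1}$ of length $d_{k+1}$ in the third quarter of $J_k$, on which $s_{d_{k+1},d_k}\le-\beta n$. Such multiscale selections are standard for the extremes of the free field \cite{BDG01,D06}. By construction, $\sigma+s_{>d_k}\le-1-M_k$ on $J_k$.

The choice of $J_k$ is independent of $s_{<d_k}$, so (B) applies with $M=M_k$. It gives
\begin{align*}
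&p\le-1+\Lambda g_k\quad\text{on }J_k,\\
&\|g_k\|_\infty+\|g_k\|\le d_ke^{-\beta M_k/2}.
\end{align*}
We stop at the first $k=m$ with $d_m(d_m/d_0)^{\beta^2}\le1/2$. Then
\[
d_m=d_0^{\beta^2/(1+\beta^2)-o(1)},\qquad\|g_m\|^2\le d_m/2 .
\]
There are fewer than $\ln L$ steps, each failing with probability at most $Ce^{-cn}$. All of them therefore succeed with high probability.

Let $\chi_k\ge0$ be a rescaled copy of a fixed smooth function, equal to $0$ on the middle half of $J_k$ and to $1$ outside $J_k$. Then $|\Lambda\chi_k|\le C/d_k$. Define
\[
h_0=0,\qquad h_{k+1}=h_k+2\|g_k\|_\infty\,\chi_{k+1}.
\]
Since $J_{k+1}$ lies in the middle half of $J_k$, each $h_k$ vanishes on the middle half of $J_k$. Moreover, for large $L$,
\[
|\Lambda h_k|\le C\sum_{i\ge0}e^{n-\beta M_i/2}\le Ce^{-(\beta-1)n}<1 .
\]
For any cut inside $J_0$, condition (\ref{hyp}) holds with $(J,g,h)=(J_0,g_0,h_0)$. If it holds at step $k$, then (\ref{screen}) gives $u\le h_{k+1}$ outside $J_{k+1}$, so it holds at step $k+1$. By induction, $v=(u-h_m)_+$ obeys $\|v\|^2\le d_m/2$.

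Finally, let $[r,r']$ be the middle half of $J_m$, rounded inward to lattice sites. Let $u$ be the optimal opening of the cut $[-d_0/2,r']$. The function $u-v=\min(u,h_m)$ vanishes to the right of $r$, so it is admissible for the cut $[-d_0/2,r]$. By (\ref{EL}), replacing $u$ by $u-v$ lowers the bracket in (\ref{W}) by exactly $\|v\|^2/2\le d_m/4$. Thus
\[
E(-d_0/2,r')-E(-d_0/2,r)\ge d_m/4-2a .
\]
The mirror construction gives a barrier for the left tip. Letting $\beta\to\sqrt2$, we conclude that with high probability both tips face a barrier
\begin{equation}
U\ge d_0^{2/3-o(1)}
\label{lower}
\end{equation}
inside $J_0$, even when the opposite tip is held at the end of $J_0$. By the coupling and (\ref{arrh}), neither tip leaves $J_0$ before a time $t$ with $\ln\omega t=d_0^{2/3-o(1)}$.

\paragraph{Fracture time and creep law.}

Take $\theta=1$. With high probability, the Brownian motion $\phi$ falls below $-3n$ on some scale $Le^{-j}$ with $j\le(\ln L)^{3/4}$, because this time is much larger than $n^2$. By (\ref{osc}), condition (\ref{start}) then holds with $d_0=L^{1-o(1)}$. Equations (\ref{arrh}), (\ref{upper}) and (\ref{lower}) now prove (\ref{tau}). Equations (\ref{arrh}) and (\ref{upper}) also prove the first line of (\ref{creep}).

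For the second line, note that $\phi(L^{\theta'})/\sqrt{\ln L}$ converges in law to a standard Brownian motion ${\cal B}(1-\theta')$. Fix a small $\epsilon>0$. Suppose first that $\phi(L^{\theta'})<-\epsilon\sqrt{\ln L}$ for some $\theta'\in[\theta_0+\epsilon,\theta-\epsilon]$. Then (\ref{start}) holds for some $d_0$ between $L^{\theta_0+\epsilon/2}$ and $L^\theta$. The barrier (\ref{lower}) is much larger than $T\ln\omega t$, so $x_t\le L^\theta$ with high probability.

Suppose instead that $\phi(L^{\theta'})>\epsilon\sqrt{\ln L}$ for all $\theta'\in[\theta_0-\epsilon,\theta+\epsilon]$. We show that $E(0,r)$ has no barriers on these scales. For the unconstrained problem on $[0,r]$, integrating (\ref{dK}) with the help of (\ref{mean}) gives
\[
K_+=\sqrt{\frac{\pi r}2}\Big[\sigma+2m_r-\frac1r\int_0^rm_{r'}\,dr'\Big],\quad m_r\equiv m_{[0,r]}.
\]
Both $m_r$ and $\phi(r)$ are Brownian motions in $\ln(1/r)$. Their difference has bounded variance, since it is the weighted mean of $s_{<r}+[s_{>r}-\phi(r)]$ over $[0,r]$. The difference between $m_r$ and its running average is a stationary Ornstein--Uhlenbeck process. With high probability, the bracket therefore equals $\phi(r)+O(\sqrt{\ln\ln L})$ uniformly for $1\le r\le L$. Hence $K_+>K_c$ on the scales considered.

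For $r<r'$ in this range, let $w$ be the difference between the unconstrained openings of $[0,r']$ and $[0,r]$. Then $w\ge0$ by (\ref{du}), and $\Lambda w=0$ on $(0,r)$. Adding $w$ to {\em any} opening supported in $[0,r]$ thus raises the bracket in (\ref{W}) by the same amount. This amount is the unconstrained energy release, which exceeds $r'-r$. Adding $w$ to the optimal constrained opening shows that $E(0,r')<E(0,r)$.

All barriers up to $L^\theta$ therefore lie below the scale $L^{\theta_0-\epsilon}$. By (\ref{upper}) they are much smaller than $T\ln\omega t$, so $x_t>L^\theta$ with high probability.

As $\epsilon\to0$, the two cases exhaust the probability. The limit in (\ref{creep}) is thus the probability that ${\cal B}>0$ throughout $[1-\theta,1-\theta_0]$. L\'evy's arcsine law gives the stated value.

\paragraph{Conclusion and discussion.}

We have determined the arrest statistics and the creep law of a crack among frozen random dislocations. At $T=0$ the two tips stop when a single weighted average of the stress reaches a threshold. This average is a Brownian bridge, which yields the propagation probability left open in Ref.~\cite{AN01}. The size-independent estimate of Ref.~\cite{KV06} is replaced by the logarithmically vanishing result (\ref{pprop}). At $T>0$ the fracture time is given by
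\[
T\ln(\omega\tau_{\rm frac})=\gamma\xi\,(L/\xi)^{2/3+o(1)}
\]
in physical units. This supports the conclusion of Ref.~\cite{KV06} that dislocations toughen a material on practical time scales, but the arrest is not complete. A linearized force $f_d\propto x$ produces barriers of order $x^2$. The true resisting force never exceeds $\gamma$, and tensile patches inside compressed regions reduce the barriers further, to $x^{2/3}$.

The results concern a single straight crack in the Gaussian stress (\ref{cov}). Screening of the dislocations would cut off the logarithm, and with it these laws, at the screening length. Sliding of the faces would add a mode II energy release, which is not included. Our thermal dynamics obeys detailed balance and omits the velocity-dependent factor of Ref.~\cite{KV06}. The corrections $o(1)$ to the exponent, and the effect of other cracks nucleating ahead of the tip, remain to be determined.

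\begin{thebibliography}{99}

\bibitem{AN01}
P.F. Arndt and T. Nattermann, Phys. Rev. B {\bf 63}, 134204 (2001).

\bibitem{KV06}
J. Kierfeld and V.M. Vinokur, Phys. Rev. Lett. {\bf 96}, 175502 (2006); arXiv:1010.5639.

\bibitem{KV08}
J. Kierfeld and V. Vinokur, J. Stat. Mech. (2008) P04011.

\bibitem{Ch04}
Y. Charles, D. Vandembroucq, F. Hild, and S. Roux, J. Mech. Phys. Solids {\bf 52}, 1651 (2004).

\bibitem{Am06}
J.-P. Ampuero, J. Ripperger, and P.M. Mai, in {\em Earthquakes: Radiated Energy and the Physics of Faulting}, Geophys. Monogr. Ser. Vol. 170 (AGU, Washington, 2006).

\bibitem{ZS02}
M. Zaiser and A. Seeger, in {\em Dislocations in Solids}, Vol. 11 (North-Holland, Amsterdam, 2002).

\bibitem{R72}
H.F. Bueckner, Z. Angew. Math. Mech. {\bf 50}, 529 (1970); J.R. Rice, Int. J. Solids Struct. {\bf 8}, 751 (1972).

\bibitem{K80}
T.G. Kurtz, Ann. Probab. {\bf 8}, 675 (1980).

\bibitem{SS13}
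O. Schramm and S. Sheffield, Probab. Theory Relat. Fields {\bf 157}, 47 (2013). For the Brownian property of circle averages see S. Sheffield, {\em ibid.} {\bf 139}, 521 (2007).

\bibitem{BM03}
E. Bacry and J.F. Muzy, Commun. Math. Phys. {\bf 236}, 449 (2003).

\bibitem{AT07}
R.J. Adler and J.E. Taylor, {\em Random Fields and Geometry} (Springer, New York, 2007).

\bibitem{A14}
J. Acosta, Electron. J. Probab. {\bf 19}, no. 90 (2014); arXiv:1311.2000.

\bibitem{BDG01}
E. Bolthausen, J.-D. Deuschel, and G. Giacomin, Ann. Probab. {\bf 29}, 1670 (2001).

\bibitem{D06}
O. Daviaud, Ann. Probab. {\bf 34}, 962 (2006). That work finds the exponent $1/2$ for the largest square on which the free field has one sign. The traps considered here are longer because they may contain tensile patches.

\end{thebibliography}

\end{document}
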